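\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\TopS}{\Sigma_\mathrm{top}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tC}{\mathrm{C}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\FP}{\mathrm{FP}}
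\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Higman embeddings of locally compact groups:\\the totally disconnected case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an analogue of Higman's embedding theorem for totally disconnected locally compact (tdlc) groups, in which no computability hypothesis appears. For every~$n$, every compactly generated tdlc group is, up to a compact normal subgroup, an open subgroup of a tdlc group with the compactness property~$\tC_n$ of Abels and Tiemeyer. The compact normal subgroup cannot be avoided. Moreover, every countable group is a discrete subgroup of a tdlc group of type~$\tC_\infty$.

We deduce that every open cone in~$\RR^r$ is a linear section of the $\Sigma$-set~$\TopS^n$ of some group of type~$\tC_n$, which is a converse to the openness theorem of Bux, Hartmann and Quintanilha. We also show that compactly presented tdlc groups have arbitrarily large Dehn functions, and so fall into uncountably many quasi-isometry classes.
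\end{abstract}

\tableofcontents

\section{Introduction}

The finiteness properties~$\mathrm F_n$ of a group are usually not inherited by its subgroups. For normal subgroups with abelian quotient, the $\Sigma$-sets of Bieri, Neumann, Renz and Strebel say exactly when they are. For arbitrary subgroups, the basic result is Higman's embedding theorem: a finitely generated group embeds in a finitely presented group if and only if it is recursively presented \cite{Hig61}. Thus the only trace that a finite presentation leaves on subgroups is a computability condition.

The higher-dimensional versions of this theorem are very recent. Leary showed that every countable group embeds in a group of type~$\FP_2$ \cite{Lea18}, and Fournier-Facio and Zaremsky reduced the homotopical problem to a homological one \cite{FZ26}. Bartholdi and Mikhailov have now embedded every countable group in a group of type~$\FP_n$ \cite{BM26}, and a preprint of OpenAI embeds all finitely presented groups in one group of type~$\mathrm F_\infty$ \cite{Ope26}.

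For locally compact groups, the role of~$\mathrm F_n$ is played by the compactness properties~$\tC_n$ of Abels and Tiemeyer \cite{AT97}. Type~$\tC_1$ means compactly generated, and type~$\tC_2$ means compactly presented. Bux, Hartmann and Quintanilha refined these properties to $\Sigma$-sets~$\TopS^n$, and used them to decide when~$\tC_n$ passes to a closed normal subgroup with abelian quotient \cite{BHQa,BHQb}. This leaves the counterpart of Higman's question: what does property~$\tC_n$ imply about subgroups in general?

We study this question for totally disconnected locally compact (tdlc) groups. It differs from the discrete one in two ways. There are uncountably many compactly presented groups, so it is unclear what should become of the computability condition. And the classical constructions are unavailable, because amalgams and HNN extensions of locally compact groups are formed along open subgroups. Higman's rope trick, for instance, conjugates a factor of $H\times H$ to the diagonal, and neither is open unless $H$~is discrete.

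Our answer is that, modulo compact normal subgroups, property~$\tC_n$ implies nothing at all about compactly generated open subgroups.

\subsection{Main results}

\begin{mainthm}[The embedding theorem]\label{thm:main_intro}
Let $H$ be a compactly generated tdlc group and let $n\in\NN$. Then there are a tdlc group~$G$ of type~$\tC_n$, an open subgroup $O\le G$, and a compact normal subgroup~$E$ of~$O$ with
\[O/E\cong H.\]
\end{mainthm}

This is Theorem~\ref{thm:main} in the text. To our knowledge it is new already for $n=2$. The groups $O$ and~$H$ have the same Cayley--Abels graphs, compactness properties and $\Sigma$-sets. In particular, applying the theorem to automorphism groups and taking a Rips complex, one sees that every connected, locally finite, vertex-transitive graph is a subgraph of a simply connected, locally finite, vertex-transitive simplicial complex.

The subgroup~$E$ is necessary: Proposition~\ref{prop:sharp} gives a compactly generated $p$-adic Lie group that is not an open subgroup of any compactly presented group. For discrete~$H$, however, we obtain a genuine subgroup, and we can treat all~$n$ at once (Theorem~\ref{thm:discrete} in the text).

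\begin{mainthm}[Discrete subgroups]\label{thm:discrete_intro}
For every countable group~$\Lambda$, there is a tdlc group of type~$\tC_\infty$ with an open subgroup isomorphic to $K\times\Lambda$, where $K$~is compact. In particular, every countable group is a discrete subgroup of a compactly presented tdlc group.
\end{mainthm}

The computability condition in Higman's theorem therefore disappears once the ambient group may be locally compact. We do not know whether Theorem~\ref{thm:main_intro} holds for $n=\infty$, nor whether a nondiscrete~$H$ is always a \emph{closed} subgroup of a compactly presented group.

Both theorems rest on the fact that an open subgroup of a tdlc group can be enlarged at will by a compact kernel, at the cost of enlarging the whole group by a compact kernel. This lets us amalgamate along subgroups that agree only modulo compact normal subgroups. It also lets us erase the local structure of a group (Theorem~\ref{thm:free} in the text).

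\begin{mainthm}[A common local model]\label{thm:free_intro}
Every second countable tdlc group is the quotient, by a compact normal subgroup, of a tdlc group that contains the free profinite group~$\hat F_\omega$ of countably infinite rank as an open subgroup.
\end{mainthm}

The homogeneity of~$\hat F_\omega$ gives us an overgroup acting cocompactly on a highly connected complex of compact open subgroups. Its stabilizers are compact-by-discrete, and this is how Theorem~\ref{thm:main_intro} is reduced to a problem about discrete groups.

We give two applications. The nonzero characters in $\TopS^n(G)$ always form an open cone \cite[Theorem~10.1]{BHQa}. On finite-dimensional spaces of characters there is no further restriction (Theorem~\ref{thm:sigma} in the text).

\begin{mainthm}[Realizing $\Sigma$-sets]\label{thm:sigma_intro}
Let $n,r\ge1$, and let $\mathcal U\subseteq\Hom(\ZZ^r,\RR)\setminus\{0\}$ be open and invariant under positive scalars. Then there are a tdlc group~$G$ of type~$\tC_n$ and a continuous epimorphism $\pi\colon G\to\ZZ^r$ such that
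\[\chi\circ\pi\in\TopS^n(G)\iff\chi\in\mathcal U\cup\{0\}.\]
\end{mainthm}

For $n\ge2$, discrete groups can realize only countably many sets~$\mathcal U$ in this way.

De la Salle and Tessera constructed a continuum of large-scale simply connected vertex-transitive graphs, all quasi-isometric to each other, and raised the question of whether such graphs form uncountably many quasi-isometry classes \cite{ST19}. They do (Corollary~\ref{cor:dehn} in the text).

\begin{maincor}[Quasi-isometry classes]\label{cor:dehn_intro}
Every function $\NN\to\NN$ is dominated by the Dehn function of a tdlc group of type~$\tC_\infty$. Hence there are uncountably many quasi-isometry classes of such groups.
\end{maincor}

Several ideas in the proofs come from earlier work. Our basic compact extension is the wreath product construction of Krasner and Kaloujnine \cite{KK51}. De la Salle and Tessera obtain their graphs from central extensions of an infinitely presented subgroup, and this is also where we store non-computable information. The connectivity argument for our complex is modelled on Stein's argument for Thompson's groups \cite{Ste92}.

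We also need embeddings of discrete groups into groups of type~$\FP_\infty$. These are close to the results of \cite{FZ26,BM26,Ope26}, and we claim no originality for the use of universal groups, oracles and ascending HNN extensions. We prove them in full because we have to preserve a finite central subgroup. The proof combines the K\"unneth argument of Baumslag, Dyer and Heller \cite{BDH80} with a double-counting trick of Greechie \cite{Gre71}.

\subsection{Structure of the article}

Section~\ref{sec:prelim} collects the criteria we use for compactness properties. Section~\ref{sec:extensions} constructs compact extensions and proves Theorem~\ref{thm:free_intro}. Section~\ref{sec:FP} is about discrete groups only, and Section~\ref{sec:discrete} deduces Theorem~\ref{thm:discrete_intro}.

In Section~\ref{sec:complex} we build the complex of compact open subgroups and explain how to enlarge its stabilizers. Section~\ref{sec:main} proves Theorem~\ref{thm:main_intro} and shows that the compact kernel is needed. The applications are in Section~\ref{sec:applications}.

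\section{Preliminaries -- compactness properties}\label{sec:prelim}

\subsection{Conventions}

All locally compact groups are Hausdorff. A \textbf{compact extension} is a continuous, proper, surjective homomorphism $\hat G\to G$ of tdlc groups, or equivalently a quotient map with compact kernel. The preimage of a subgroup $O\le G$ is then denoted by~$\hat O$. Compositions, pull-backs, and inverse limits of towers of compact extensions are compact extensions. We write
\[H\sqsubseteq G\]
if some open subgroup of~$G$ is a compact extension of~$H$. This relation is transitive. Amalgams and multiple HNN extensions of tdlc groups along open subgroups are tdlc groups in which the given groups are open \cite[Section~8.B]{CH16}.

For a set~$C$, let $\E C$ be the simplicial set whose $k$-simplices are all $(k+1)$-tuples in~$C$. A \textbf{character} of~$G$ is a continuous homomorphism $\chi\colon G\to\RR$, and $G_\chi:=\chi^{-1}(\RR_{\ge0})$. Consider the filtration of~$\E G$ by the simplicial subsets $G_\chi\cdot\E C$, with $C\subseteq G$ compact. One has $\chi\in\TopS^n(G)$ if it is essentially $(n-1)$-connected, and $\chi\in\TopS^n(G;\ZZ)$ if its reduced homology is essentially trivial in degrees below~$n$. For $\chi=0$, these conditions define the types $\tC_n$ and~$\CP_n$. The subscript~$\infty$ means ``for all~$n$''.

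We use the following facts from \cite{AT97,BHQa,BHQb} without further comment.
\begin{itemize}
\item We have $\TopS^1(G)=\TopS^1(G;\ZZ)$, and $\TopS^n(G)=\TopS^2(G)\cap\TopS^n(G;\ZZ)$ for $n\ge2$. In particular, a compactly presented group of type~$\CP_n$ is of type~$\tC_n$.
\item If $N\le G$ is closed, normal and of type~$\tC_n$, then a character of $G/N$ lies in $\TopS^n(G/N)$ if and only if its pull-back lies in $\TopS^n(G)$. The homological analogue also holds. This applies to compact extensions and direct products.
\item The compactness properties are shared with open subgroups of finite index, and for discrete groups $\CP_n$ is the same as~$\FP_n$.
\end{itemize}

\subsection{Relative presentations}

\begin{dfn}
Let $G$ be a tdlc group and $O$ an open subgroup, with compact generating sets $S$ and $T\subseteq S$ respectively. We say $G$ is \textbf{compactly presented relative to~$O$} if it is presented on~$S$ by relators of bounded length, together with all relations on~$T$. For discrete groups we say ``finitely presented relative to~$O$''.
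\end{dfn}

Compact sets have bounded word length with respect to any compact generating set. So Tietze transformations show that this notion does not depend on $S$ and~$T$.

\begin{lem}[Rules for relative presentations]\label{lem:relative}
Let $O\le O'$ be compactly generated open subgroups of a tdlc group~$G$.
\begin{enumerate}
\item If $G$ is compactly presented relative to~$O$, then it is so relative to~$O'$ and relative to every conjugate of~$O$.
\item Suppose $G$ is compactly presented relative to~$O'$. If $O'$ is compactly presented, or compactly presented relative to~$O$, then so is~$G$.
\item Suppose $G$ is compactly presented relative to~$O$. Then every compact extension~$\hat G$ is compactly presented relative to~$\hat O$. If $O$ is also open in a compactly presented group~$G'$, then $G*_OG'$ is compactly presented.
\item Suppose $G$ acts without inversions on a simply connected complex, with one orbit of vertices and finitely many orbits of cells, and with compactly generated open stabilizers. Then $G$ is compactly presented relative to a vertex stabilizer.
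\end{enumerate}
\end{lem}

\begin{proof}
Statements (1) and~(2), and the claim about amalgams, follow by combining presentations and conjugating relators.

For a compact extension with kernel~$E$, assume $1\in T$ and use the generating sets $\hat T\subseteq\hat S$. Impose all relations of length at most~$4$. Also lift each defining relator of~$G$, and append a letter from~$E$ to make it a relation of~$\hat G$. In the group so presented, $E$~is a normal subgroup with quotient~$G$, so this group is~$\hat G$.

In~(4), the group~$G$ is obtained from a vertex stabilizer by finitely many HNN extensions along edge stabilizers, followed by adding finitely many relators \cite{Bro84}. The HNN relations need only be imposed on compact generating sets.
\end{proof}

\subsection{Homology of the filtration}

We regard directed systems of abelian groups as objects of the abelian category of ind-abelian groups. Such an object is zero exactly when the system is essentially trivial.

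Let $G$ be a tdlc group with a character~$\chi$, and let $A$ be a \textbf{discrete $G$-module}, meaning that all stabilizers are open. Tensor~$A$ with the augmented chain complex of~$\E G$, so that $A$~itself sits in degree~$-1$. For a finitely generated subgroup $A_0\le A$ and a nonempty compact $C\subseteq G$, the \textbf{stage} $(A_0,C)$ is the subcomplex spanned by all of~$A$ in degree~$-1$, and by the chains
\[ga\otimes g\sigma\qquad(g\in G_\chi,\ a\in A_0,\ \sigma\in\E C).\]
Let $h_k^\chi(G;A)$ be the directed system of the $k$-th homology groups of the stages. We omit $\chi$ if $\chi=0$, and we omit $A$ if $A=\ZZ$. Thus $\chi\in\TopS^n(G;\ZZ)$ if and only if $h_k^\chi(G)=0$ for all $k<n$. Continuous homomorphisms of groups induce maps on~$h_k$.

\begin{lem}[Exactness and induction]\label{lem:exact}
\leavevmode
\begin{enumerate}
\item A short exact sequence of discrete $G$-modules induces a long exact sequence in $h_*^\chi(G;-)$.
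\item Let $O\le G$ be open, with $\chi(O)=\chi(G)$. Then $h_k^\chi(G;\ZZ[G/O])$ vanishes if and only if $h_k^\chi(O)$ does.
\item If an inclusion $O'\le O$ of open subgroups is zero on~$h_k$, then the projection $\ZZ[G/O']\to\ZZ[G/O]$ is zero on $h_k(G;-)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A'\le A$ be a submodule. The images of the stages for~$A$ are the stages for~$A/A'$. It remains to see that intersecting the stages for~$A$ with the complex for~$A'$ gives a filtration cofinal with the stages for~$A'$. The subgroup~$A_1$ spanned by $CC^{-1}A_0$ is finitely generated, because stabilizers are open. For $g\in G_\chi$ and $\sigma\in\E C$, the coefficient of~$g\sigma$ in any chain of the stage $(A_0,C)$ lies in~$gA_1$. So the intersection in question lies in the stage $(A_1\cap A',C)$.

(2) Choose coset representatives~$g$ for $G/O$ with $\chi(g)=0$. The stages in which $A_0$ is spanned by the trivial coset are cofinal. Such a stage is the direct sum, over all representatives~$g$, of the augmented chain complexes of $gO_\chi\cdot\E C$. These summands are all isomorphic, compatibly with enlarging~$C$. Finally, the filtrations by the $O_\chi\cdot\E C$ with $C\subseteq G$ and with $C\subseteq O$ are homotopy equivalent \cite[proof of Proposition~7.2]{BHQa}.

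(3) In the description just given, the map on each summand is the inclusion $gO'\cdot\E C\subseteq gO\cdot\E C$.
\end{proof}

The next statement is a special case of Brown's criterion \cite{Bro87}, whose tdlc version is due to Castellano and Corob Cook \cite{CC20}.

\begin{cor}[Brown's criterion]\label{cor:brown}
Suppose $G$ acts on an $(n-1)$-connected $\Delta$-complex~$Y$ with finitely many orbits of simplices, and with open stabilizers of type~$\CP_n$. Then $G$ is of type~$\CP_n$.
\end{cor}

\begin{proof}
Let $Z_j$ be the module of reduced $j$-cycles of~$Y$, so that $Z_{-1}=\ZZ$. For $0\le j\le n$ the sequence $0\to Z_j\to C_j(Y)\to Z_{j-1}\to0$ is exact, and $h_k(G;C_j(Y))=0$ for $k<n$. Hence, for $k<n$, we have monomorphisms
\[h_k(G)\to h_{k-1}(G;Z_0)\to\dots\to h_{-2}(G;Z_{k+1})=0.\qedhere\]
\end{proof}

\section{Compact extensions}\label{sec:extensions}

All compact extensions in this article are produced by the following lemma.

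\begin{lem}[Extending a compact extension]\label{lem:coinduction}
Let $O$ be an open subgroup of a tdlc group~$G$, and let $p\colon\tilde O\to O$ be a compact extension. Then there is a compact extension $\hat G\to G$ such that $\hat O\to O$ is the composition of a compact extension $\hat O\to\tilde O$ with~$p$. If $G$ and~$\tilde O$ are second countable, then so is~$\hat G$.
\end{lem}

\begin{proof}
Put $X:=G/O$, with base point~$x_0$, and choose coset representatives~$s(x)$ with $s(x_0)=1$. The cocycle $c(g,x):=s(gx)^{-1}g\,s(x)\in O$ is continuous in~$g$, because $gx$~is locally constant in~$g$. Define the closed subspace
\[\hat G:=\bigl\{(g,(u_x)_{x\in X})\in G\times\tilde O^X\mid p(u_x)=c(g,x)\text{ for all }x\bigr\},\]
with multiplication $(g,(u_x))\,(h,(v_x)):=(gh,(u_{hx}v_x))$. This is a totally disconnected Hausdorff topological group that surjects onto~$G$. The preimage of a compact set~$C$ is closed in the compact space $C\times\prod_xp^{-1}(c(C,x))$. So $\hat G$ is locally compact, and $\hat G\to G$ is proper. On~$\hat O$, the coordinate~$u_{x_0}$ is a continuous surjective homomorphism to~$\tilde O$ that lifts the projection to~$O$. It is therefore proper.
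\end{proof}

Applying this back and forth, we can identify subgroups that agree only up to compact kernels.

\begin{prop}[Matching open subgroups]\label{prop:matching}
Let $O\le G$ and $O'\le G'$ be open subgroups of second countable tdlc groups, and let $O\to R$ and $O'\to R$ be compact extensions. Then there are second countable compact extensions $\hat G\to G$ and $\hat G'\to G'$, and an isomorphism of topological groups $\hat O\to\hat O'$ that commutes with the maps to~$R$. If $G=G'$, the two extensions can be taken to be the same.
\end{prop}

\begin{proof}
We build towers of compact extensions $(G_i)$ and $(G_i')$, starting from $G_0=G$ and $G_0'=G'$. Write $O_i$ and~$O_i'$ for the preimages of $O$ and~$O'$. Along the way we construct compact extensions
\[O_0\leftarrow O_1'\leftarrow O_2\leftarrow O_3'\leftarrow\cdots\]
over~$R$, such that any two consecutive arrows compose to a projection in one of the towers.

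Suppose the last arrow constructed is $O_i\to O_{i-1}'$, where $O_{-1}'$ means~$R$. Apply Lemma~\ref{lem:coinduction} to $O_i'\le G_i'$ and the compact extension
\[O_i'\times_{O_{i-1}'}O_i\to O_i'.\]
This gives $G_{i+1}'$ and the next arrow $O_{i+1}'\to O_i$. Put $G_{i+1}:=G_i$, or $G_{i+1}:=G_{i+1}'$ if a single tower is wanted. The following step is the same with the roles exchanged.

Let $\hat G$ and~$\hat G'$ be the inverse limits of the towers. Then $\hat O$ and~$\hat O'$ are both the inverse limit of the displayed sequence.
\end{proof}

A \textbf{finite embedding problem} for a profinite group~$K$ is a pair of continuous epimorphisms $K\to Q\leftarrow Q'$ with $Q'$ finite. A \textbf{solution} is a continuous epimorphism $K\to Q'$ over~$Q$. By Iwasawa's theorem, a second countable profinite group is isomorphic to~$\hat F_\omega$ if and only if all its finite embedding problems have solutions; see \cite{Iwa53} or \cite[Section~3.5]{RZ10}.

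\begin{thm}[A common local model]\label{thm:free}
Let $G$ be a second countable tdlc group with a compact open subgroup~$K$. Then there is a second countable compact extension $\hat G\to G$ with $\hat K\cong\hat F_\omega$.
\end{thm}

\begin{proof}
We build a tower $(G_i)$ of second countable compact extensions of~$G$, with preimages~$K_i$ of~$K$. Each~$K_i$ has countably many finite embedding problems up to isomorphism, so we can schedule each of them to be treated at some step $j\ge i$. To treat $K_i\to Q\leftarrow Q'$ at step~$j$, apply Lemma~\ref{lem:coinduction} to $K_j\times_QQ'\to K_j$. This gives $G_{j+1}$ and an epimorphism $K_{j+1}\to Q'$ over~$Q$.

Let $\hat G$ be the inverse limit. Every continuous homomorphism from~$\hat K$ to a finite group factors through some~$K_i$, so every finite embedding problem for~$\hat K$ has a solution.
\end{proof}

We will use two properties of~$\hat F_\omega$.

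\begin{lem}[Homogeneity of $\hat F_\omega$]\label{lem:homogeneous}
Every open subgroup of~$\hat F_\omega$ is isomorphic to~$\hat F_\omega$. Any two continuous epimorphisms from~$\hat F_\omega$ to the same finite group differ by an automorphism of~$\hat F_\omega$.
\end{lem}

\begin{proof}
The first statement is the profinite Nielsen--Schreier theorem \cite[Section~3.6]{RZ10}. For the second, refine one of the two epimorphisms to a larger finite quotient, and lift the other by solving an embedding problem. Repeat, alternating the roles, so that both sequences of kernels have trivial intersection. In the limit we obtain two isomorphisms onto the same profinite group, lifting the two given maps.
\end{proof}

\section{Embeddings of discrete groups}\label{sec:FP}

All groups in this section are discrete.

\subsection{Arrays of commuting homomorphisms}

\begin{dfn}
For a group~$U$, the \textbf{array group} $\Ar(U)$ is the universal group with homomorphisms $\iota,\iota_{ij}\colon U\to\Ar(U)$, for $1\le i\le4$ and $1\le j\le5$, subject to two conditions. Any two of the~$\iota_{ij}$ in the same row or column have commuting images, and the pointwise product along each row and each column is~$\iota$.
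\end{dfn}

If $z\in U$ is central, then $\iota(z)$ commutes with the images in each row, so it is central in $\Ar(U)$.

\begin{lem}[Injectivity]\label{lem:array}
The map $\iota\colon U\to\Ar(U)$ is injective.
\end{lem}

\begin{proof}
Take the complete bipartite graph on four row vertices and five column vertices, and cone it off. Give each triangle the euclidean metric with angle~$\pi/2$ at the cone point and angles~$\pi/4$ at its other vertices. We place~$U^5$ at each row vertex, $U^4$~at each column vertex, $U^2$~on each edge of the graph, and $U$ on all other cells. The group~$U$ maps diagonally to the others. On the edge~$ij$, the pair $(x,y)$ maps to the tuple with $x$ in the position indexed by that edge and $y$ in all other positions. The colimit of this simple complex of groups is $\Ar(U)$. By \cite[Theorem~II.12.28]{BH99}, the local groups embed in the colimit, provided the local developments have no loops of length less than~$2\pi$ in their vertex links.

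At the cone point, the link is the bipartite graph with edges of length~$\pi/2$, as required. At a row or column vertex with group~$U^m$, let $\Delta$ be the diagonal and $P_1,\dots,P_m$ the edge groups. The link has the cosets of these subgroups as vertices, and an edge of length~$\pi/4$ joining $g\Delta$ to each~$gP_j$. A cycle of $2l$ edges, with $l\le3$, gives elements $p_s\in P_{j_s}\setminus\Delta$, with $j_1,\dots,j_l$ distinct, such that $p_1\cdots p_l\in\Delta$. Since $m\ge4$, there is a position~$j$ different from all~$j_s$. The entries of~$p_1$ in the positions $j$ and~$j_1$ differ, whereas those of the other factors agree. So the product is not diagonal, and there is no such cycle.
\end{proof}

\begin{prop}[Mapping tori of type $\FP_\infty$]\label{prop:torus}
Let $U$ be finitely generated, and let $\varphi$ be an injective endomorphism of~$U$ that factors through $\iota\colon U\to\Ar(U)$. Then the ascending HNN extension
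\[B:=\langle U,t\mid t^{-1}ut=\varphi(u)\text{ for }u\in U\rangle\]
is of type~$\FP_\infty$.
\end{prop}

\begin{proof}
We first show by induction on~$k$ that $\varphi$ acts nilpotently on $h_k(U)$. For $k\le0$ we have $h_k(U)=0$. Let $k\ge1$, and let $\psi$ be a power of~$\varphi$ that is zero on~$h_j(U)$ for all $j<k$.

The system $h_k(U)$ is computed by connected simplicial sets $R=U\cdot\E C$, and $h_k(U\times U)$ by their squares $R\times R$. Let $i_1,i_2,\delta\colon U\to U\times U$ be the two inclusions and the diagonal. The map $\delta_*-i_{1*}-i_{2*}$ lands in the common kernel of the two projections, which is the system of the groups $\tilde H_k(R\wedge R)$. By the K\"unneth formula, this is naturally an extension of a sum of Tor groups by a sum of tensor products, and these involve only the $\tilde H_j(R)$ with $j<k$. The map $\psi\times\psi$ is zero on both layers, so its square is zero on the extension. Hence
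\[(\delta_*-i_{1*}-i_{2*})\,\psi_*^2=0.\]
It follows that for homomorphisms $\alpha,\beta$ out of~$U$ with commuting images, the pointwise product satisfies $(\alpha\cdot\beta)_*\psi_*^2=(\alpha_*+\beta_*)\psi_*^2$. Summing the array by rows and by columns, we obtain
\[4\,\iota_*\psi_*^2=\sum_{i,j}(\iota_{ij})_*\psi_*^2=5\,\iota_*\psi_*^2.\]
So $\iota_*\psi_*^2=0$, and $\varphi\psi^2$ is zero on $h_k(U)$. This completes the induction.

The Bass--Serre tree of~$B$ gives an exact sequence
\[0\to\ZZ[B/U]\xrightarrow{1-\tau}\ZZ[B/U]\to\ZZ\to0,\qquad\tau(gU):=gtU.\]
The power~$\tau^N$ is an isomorphism onto $\ZZ[B/\varphi^N(U)]$ followed by the projection to $\ZZ[B/U]$. By Lemma~\ref{lem:exact}~(3), $\tau$~is therefore nilpotent on each $h_k(B;\ZZ[B/U])$. Thus $1-\tau$ induces isomorphisms, and the long exact sequence gives $h_k(B)=0$ for all~$k$.
\end{proof}

\subsection{Preserving finite normal subgroups}

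For a function $\xi\colon\NN_{\ge1}\to\{0,1\}$, we call a finitely generated group \textbf{$\xi$-presented} if it has a set of defining relators that is recursively enumerable with oracle~$\xi$. Every finitely generated group is $\xi$-presented for some~$\xi$.

We recall the standard embedding of Higman, Neumann and Neumann \cite{HNN49}, carrying a finite central subgroup along. Let $W$ be generated by $g_0,g_1,\dots$, and let $Z\le W$ be finite and central. Put
\[\St(W):=\langle W,a,b,t\mid Z\text{ is central},\ t\,b^iab^{-i}\,t^{-1}=g_i\,a^iba^{-i}\ (i\ge0)\rangle.\]
This is an HNN extension of $W*_Z(Z\times F(a,b))$ along two copies of the product of~$Z$ with a free group. So it contains~$W$. Each~$g_i$ is a word of length $4i+4$ in $a,b,t$.

\begin{prop}[Keeping a central subgroup]\label{prop:central}
Let $M$ be a countable group with a finite central subgroup~$Z$. Then $M$ embeds in a group~$B$ of type~$\FP_\infty$ in which $Z$ is central. If $M$ is $\xi$-presented, then $B$ can be taken to be $\xi$-presented.
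\end{prop}

\begin{proof}
Call a quotient~$U$ of $F(a,b,t)\times Z$ admissible if $Z$ embeds in it. Then $\iota(Z)$ is a central copy of~$Z$ in $\Ar(U)$, by Lemma~\ref{lem:array}, and we put
\[\Psi(U):=\St(M*_Z\Ar(U)).\]
Here the sequence $(g_i)$ lists generators of~$M$ and the images of $\{a,b,t\}\cup Z$ under the twenty maps of the array, in an order that does not depend on~$U$. The group $\Psi(U)$ is again admissible. After eliminating the~$g_i$, its defining relators are a fixed set of words, together with the images of the relators of~$U$ under twenty fixed substitutions. Thus $\Psi$ preserves quotient maps between admissible groups, and commutes with direct limits of such maps.

Start from $U_0:=F(a,b,t)\times Z$ and put $U_{k+1}:=\Psi(U_k)$. By induction, each $U_{k+1}$ is a quotient of~$U_k$. The direct limit~$U$ is admissible and satisfies $\Psi(U)=U$. It is $\xi$-presented if $M$~is. Now $U$ contains both $M$ and $\Ar(U)$, and
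\[U\xrightarrow{\iota}\Ar(U)\le\Psi(U)=U\]
is an injective endomorphism that fixes~$Z$ pointwise. Its mapping torus is as required, by Proposition~\ref{prop:torus}.
\end{proof}

\begin{cor}[Keeping a finite normal subgroup]\label{cor:normal}
Let $M$ be a countable group, let $Q$ be a finite normal subgroup, and let $C$ be a normal subgroup of finite index that centralizes~$Q$. Then $M$ embeds in a group~$M'$ of type~$\FP_\infty$ having a normal subgroup~$C'$ that centralizes~$Q$, with $M'=MC'$ and $M\cap C'=C$.
\end{cor}

\begin{proof}
The subgroup $Z:=Q\cap C$ is central in both $Q$ and~$C$. Embed~$C$ in a group~$B$ as in Proposition~\ref{prop:central}. Then $N:=QC$ embeds in the central product~$N'$ of $Q$ and~$B$ over~$Z$. In this product, $B$~is normal and $N\cap B=C$. Choosing coset representatives for $M/N$ gives the Krasner--Kaloujnine embedding
\[M\le N\wr(M/N)\le N'\wr(M/N),\]
under which an element of~$N$ becomes a tuple of its $M$-conjugates. Let $C':=B^{M/N}$, which is normal in the wreath product. Since $Q$ and~$C$ are normal in~$M$, we see that $C'$ centralizes~$Q$ and that $M\cap C'=C$. The group $M':=MC'$ contains~$C'$ with finite index, so it is of type~$\FP_\infty$.
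\end{proof}

\subsection{Presentations relative to an oracle}

To turn~$\xi$ into a group, we use central extensions of the kind introduced by Hall \cite{Hal54}:
\[L_\xi:=\langle a,t,z\mid a^2=z^2=1,\ z\text{ is central},\ [a,t^kat^{-k}]=z^{\xi(k)}\ (k\ge1)\rangle.\]
The element~$z$ is nontrivial. Indeed, on the $\FF_2$-vector space with basis $(e_i)_{i\in\ZZ}$, consider the bilinear form sending $(e_i,e_j)$ to $\xi(j-i)$ if $j>i$, and to~$0$ otherwise. It defines a central extension by~$\FF_2$ on which the shift acts, and the semidirect product satisfies the relations. So $\xi$ can be read off from any enumeration of the relations of~$L_\xi$. On the other hand, $L_\xi/\langle z\rangle$ is the lamplighter group for every~$\xi$.

We need the relative form of Higman's theorem \cite{Zie80,HS88}. It states that if $L$ and~$M$ are finitely generated, and the set of relations of~$M$ is enumeration reducible to that of~$L$, then $M$ embeds in a group that contains~$L$ and is finitely presented relative to~$L$. The hypothesis holds when $L=L_\xi$ and $M$ is $\xi$-presented.

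\begin{prop}[Finite presentation relative to $L_\xi$]\label{prop:oracle}
Let $M$ be a $\xi$-presented group with a subgroup $L\cong L_\xi$. Then $M$ embeds in a group of type~$\FP_\infty$ that is finitely presented relative to~$L$.
\end{prop}

\begin{proof}
Enumerating oracle machines gives a list of all $\xi$-presented groups. Applying~$\St$ to their free product, with $Z$ trivial, we obtain a $\xi$-presented group~$M_1$ that contains all of them. Fix an embedding $M\le M_1$. By the relative Higman theorem, $M_1$~embeds in a group that is finitely presented relative to some subgroup $L'\cong L_\xi$. Let $U$ be the HNN extension of this group that conjugates $L$ to~$L'$. It is finitely presented relative to~$L$.

In particular, $U$ is $\xi$-presented, and hence so is $\Ar(U)$. Therefore $\Ar(U)$ embeds in $M_1\le U$. The mapping torus of $U\to\Ar(U)\to U$ is of type~$\FP_\infty$ by Proposition~\ref{prop:torus}, and it is still finitely presented relative to~$L$.
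\end{proof}

\section{Discrete subgroups of groups of type $\tC_\infty$}\label{sec:discrete}

After Proposition~\ref{prop:oracle}, all that prevents a finite presentation is the set of relations of~$L_\xi$. But $L_\xi$ differs by a finite kernel from the lamplighter group, which does lie in a finitely presented group. Proposition~\ref{prop:matching} lets us conjugate one to the other.

\begin{thm}[Discrete subgroups]\label{thm:discrete}
For every countable group~$\Lambda$, there is a second countable tdlc group of type~$\tC_\infty$ with an open subgroup isomorphic to $K\times\Lambda$, where $K$ is compact.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:central}, we may assume that $\Lambda$ is of type~$\FP_\infty$. Choose~$\xi$ such that $\Lambda$ is $\xi$-presented, and put $L:=L_\xi$. The same proposition embeds~$L$ in a $\xi$-presented group~$B$ of type~$\FP_\infty$ in which $z$ is central. Write
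\[L_0:=L/\langle z\rangle\ \le\ B_0:=B/\langle z\rangle.\]
The lamplighter group~$L_0$ embeds in a finitely presented group~$P$ by Higman's theorem. By Proposition~\ref{prop:oracle}, the $\xi$-presented group
\[\Lambda*B*(B_0*_{L_0}P)\]
embeds in a group~$V$ of type~$\FP_\infty$ that is finitely presented relative to $L\le B$.

The subgroups $B$ and~$B_0$ of the discrete group~$V$ are both compact extensions of~$B_0$. So Proposition~\ref{prop:matching} provides a compact extension $\hat V\to V$ and an isomorphism $\hat B\to\hat B_0$ over~$B_0$. This isomorphism carries $\hat L$ onto~$\hat L_0$. Let $G$ be the corresponding HNN extension of~$\hat V$.

The groups $\hat V$ and~$\hat B$ are of type~$\CP_\infty$. By Corollary~\ref{cor:brown}, applied to the Bass--Serre tree, so is~$G$. We now use Lemma~\ref{lem:relative}. The group~$G$ is compactly presented relative to~$\hat V$, and hence relative to~$\hat L$. In~$G$, this subgroup is conjugate to $\hat L_0\le\hat P$, so $G$ is compactly presented relative to~$\hat P$. But $\hat P$ is a compact extension of a finitely presented group, so it is compactly presented. Thus $G$ is compactly presented, and of type~$\tC_\infty$.

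So far we have an open subgroup $\hat\Lambda\le G$ and a compact extension $p\colon\hat\Lambda\to\Lambda$. To obtain $\Lambda$ itself, we use Higman's rope trick. Since $\Lambda$ is discrete, the graph~$D$ of~$p$ is open in $G\times\Lambda$. Let $G'$ be the HNN extension of $G\times\Lambda$ that conjugates $(x,1)$ to $(x,p(x))$ for $x\in\hat\Lambda$. It is of type~$\CP_\infty$ by Corollary~\ref{cor:brown}.

Let $T$ be the preimage in~$\hat\Lambda$ of a finite generating set of~$\Lambda$ containing~$1$. Every relation~$r$ of~$\Lambda$ lifts, after appending a letter from $\ker p$, to a relation~$\hat r$ on~$T$. Conjugating~$\hat r$ by the stable letter gives $\hat r\,r$. So the relations of~$\Lambda$ follow from those of~$G$, the commutation relations between generators of $G$ and of~$\Lambda$, and the HNN relations for~$T$. Hence $G'$ is compactly presented. For any compact open $K\le G$, the subgroup $K\times\Lambda$ is open in~$G'$.
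\end{proof}

\begin{rem}[Where the oracle is stored]
The group~$P$ does not depend on~$\xi$, but its compact extension~$\hat P$ does. The finitely many relators of~$P$ lift to elements of a profinite group, and these elements, together with the action on that group, record all of~$\xi$.
\end{rem}

\section{A complex of compact open subgroups}\label{sec:complex}

Fix $n\ge2$ throughout this section. We work with $\Delta$-complexes, so the vertices of each simplex are ordered, and group actions respect these orders.

\begin{dfn}
Let $G$ be a second countable tdlc group. A \textbf{marked $G$-complex} is an $(n-1)$-connected $\Delta$-complex~$Y$ on which $G$ acts with open stabilizers, one orbit of vertices and finitely many orbits of simplices, together with an equivariant choice of compact open subgroups $K_v\le G_v$ for the vertices~$v$. For every simplex~$\sigma$, with first vertex~$v$, we require that
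\begin{enumerate}
\item $K_w\le K_v$ for all vertices~$w$ of~$\sigma$, and
\item the finite subcomplex~$D_\sigma$, formed by the $K_v$-translates of~$\sigma$ and their faces, is contractible.
\end{enumerate}
\end{dfn}

Equivariance means that $K_{gv}=gK_vg^{-1}$. So $K_v$ is normal in~$G_v$, and $G_v$ is a compact extension of a countable discrete group.

\subsection{Existence}

\begin{prop}[Marked complexes exist]\label{prop:marked}
Let $H$ be a compactly generated, second countable tdlc group. Then there is a second countable tdlc group~$G$ with $H\sqsubseteq G$ that has a marked $G$-complex.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:free}, we may assume that $H$ has a compact open subgroup $K\cong\hat F_\omega$. Choose a finite symmetric set~$S$ that generates~$H$ together with~$K$, and choose $d\ge2$ with $[K:K\cap sKs^{-1}]\le d$ for all $s\in S$. Using Lemma~\ref{lem:homogeneous}, let $G$ be the multiple HNN extension of~$H$ with the following countably many stable letters:
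\begin{itemize}
\item for each open subgroup of index at most~$d$ in~$K$, a letter that conjugates~$K$ onto it;
\item for each pair of continuous epimorphisms from~$K$ to the same finite group, a letter that normalizes~$K$ and carries one epimorphism to the other.
\end{itemize}

Let $\mathcal P$ be the set of $G$-conjugates of~$K$. An open subgroup of index at most~$d$ in a member of~$\mathcal P$ is again in~$\mathcal P$, and we call the passage to such a subgroup a \textbf{step}. Write $L\preceq L'$ if $L$ is reached from~$L'$ by finitely many steps. Intersecting a sequence of steps with a subgroup shows that, for members of~$\mathcal P$,
\[L\preceq L'\text{ and }J\le L'\quad\implies\quad L\cap J\preceq J.\tag{$\star$}\]

\begin{claim}
The order complex of $(\mathcal P,\preceq)$ is contractible.
\end{claim}

\begin{proof}
By~$(\star)$, two members with a common upper bound have a common lower bound. So having a common lower bound is an equivalence relation, and it is $G$-invariant. It relates $K$ to $gKg^{-1}$ whenever $g$ lies in $K\cup S$ or is a stable letter. Hence it has a single class, and the poset is directed downwards.
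\end{proof}

Let $Y_m$ be the subcomplex of chains $L_0\succ\dots\succ L_k$ with $[L_0:L_k]\le m$.

\begin{claim}
The complex $Y:=Y_{d^{n+1}}$ is $n$-connected.
\end{claim}

\begin{proof}
We obtain $Y_m$ from $Y_{m-1}$ as follows. For each pair $L\prec L'$ of index~$m$, we attach the order complex of the closed interval $[L,L']$, which is contractible, along the suspension of the order complex of the open interval $(L,L')$. The new simplices for different pairs are disjoint. By the previous claim, it thus suffices to show that $(L,L')$ is $(n-1)$-connected when $m>d^{n+1}$.

Let $\mathcal J$ be the set of proper subgroups of index at most~$d$ in~$L'$ that contain~$L$. It is finite and nonempty. Every chain in $(L,L')$ lies in a half-open interval $(L,J]$ with $J\in\mathcal J$. By~$(\star)$,
\[(L,J_1]\cap\dots\cap(L,J_l]=(L,\,J_1\cap\dots\cap J_l].\]
This poset is empty if $J_1\cap\dots\cap J_l=L$, and otherwise it has a maximum, again by~$(\star)$. So $(L,L')$ is homotopy equivalent to the nerve of this cover. Any $n+1$ members of~$\mathcal J$ intersect in a subgroup of index at most $d^{n+1}<m$ in~$L'$, which therefore differs from~$L$. Hence the nerve contains the full $n$-skeleton of the simplex on~$\mathcal J$, and is $(n-1)$-connected.
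\end{proof}

\begin{claim}
The group~$G$ has finitely many orbits of simplices in~$Y$.
\end{claim}

\begin{proof}
Each orbit contains a chain with $L_0=K$. This chain is the preimage of a chain of subgroups under an epimorphism $K\to Q$ with $|Q|\le(d^{n+1})!$. There are finitely many such groups with chains of subgroups, and the second family of stable letters makes the choice of epimorphism irrelevant.
\end{proof}

Finally, order each chain from its largest member down, and mark each vertex $L\in\mathcal P$ by the subgroup~$L$ itself. The stabilizer of a chain contains its smallest member, so it is open. Each~$D_\sigma$ is a simplicial cone whose apex is the first vertex of~$\sigma$. So $Y$ is a marked $G$-complex.
\end{proof}

\subsection{Enlarging the stabilizers}

The stabilizers of the complex just constructed need not even be compactly generated. We now improve them, one orbit at a time.

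\begin{lem}[Enlarging one stabilizer]\label{lem:enlarge}
Let $Y$ be a marked $G$-complex and $\sigma$ a simplex of~$Y$. Then there are a second countable tdlc group~$G'$ containing a compact extension~$\hat G$ of~$G$ as an open subgroup, and a marked $G'$-complex~$Y'$ containing~$Y$ as a $\hat G$-subcomplex, such that
\begin{enumerate}
\item $G'\cdot Y=Y'$,
\item $G'_\sigma$ is of type~$\CP_\infty$, and
\item $G'_\tau=\hat G_\tau$ for every simplex $\tau$ of~$Y$ outside $G\cdot\sigma$ with $\dim\tau\ge\dim\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be the first vertex of~$\sigma$, and put $D:=D_\sigma$. Since $G_\sigma$ normalizes~$K_v$, the product $N:=K_vG_\sigma$ is an open subgroup that preserves~$D$. Let $W$ be the group of elements of $\bigcap_{w\in D^{(0)}}K_w$ that act trivially on~$D$. It is compact, open and normal in~$N$.

Apply Corollary~\ref{cor:normal} to the countable group $M:=N/W$, its finite normal subgroup $Q:=K_v/W$, and the subgroup~$C$ of elements that centralize~$Q$ and act trivially on~$D$. We obtain a group $M'=MC'$ of type~$\FP_\infty$, and we let it act on~$D$ through $M'/C'=M/C$. Since $C'$ centralizes~$Q$, the assignment $w\mapsto K_w/W\le Q$ on the vertices of~$D$ is $M'$-equivariant.

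By Proposition~\ref{prop:matching}, there are compact extensions $\hat G\to G$ and $\hat M'\to M'$ in which the preimages of $N$ and~$M$ are isomorphic over~$M$. Identify these preimages, call them~$\hat N$, and put
\[G':=\hat G*_{\hat N}\hat M'.\]
We define $Y'$ as the pushout of $\Delta$-complexes
\[G'\times_{\hat G}Y\ \longleftarrow\ G'\times_{\hat N}D\ \longrightarrow\ G'\times_{\hat M'}D.\]
The right-hand map is surjective, which gives~(1).

To understand~$Y'$, consider the double mapping cylinder of this diagram. It is a tree of spaces over the Bass--Serre tree of~$G'$, with vertex spaces $Y$ and~$D$ and edge spaces~$D$. Since $D$ is contractible, it is $(n-1)$-connected. For each~$k$, the $k$-simplices in the diagram form a graph~$\mathcal G_k$, whose edges come from the middle term. The components of~$\mathcal G_k$ are the $k$-simplices of~$Y'$. Because $D\to Y$ is injective, the projection of~$\mathcal G_k$ to the Bass--Serre tree is locally injective. So each component of~$\mathcal G_k$ is a tree that embeds in the Bass--Serre tree. This shows that $Y$ embeds in~$Y'$. It also shows that the collapse of the double mapping cylinder onto~$Y'$ is a homotopy equivalence, since it is one in each simplicial degree. Thus $Y'$ is $(n-1)$-connected.

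The stabilizer of a simplex of~$Y'$ is the stabilizer of the corresponding component. The top-dimensional simplices of~$D$ all lie in $K_v\cdot\sigma$. So if $\tau$ is as in~(3), no translate of~$\tau$ lies in~$D$, and its component is a single point. This proves~(3). Next, if $g\in\hat G$ and $\sigma\in gD$, then $g\in\hat G_\sigma\hat K_v=\hat N$. Hence every copy of~$\sigma$ in $G'\times_{\hat G}Y$ is a leaf, and the component of~$\sigma$ is a star centered at the simplex~$\sigma$ of the base copy of~$D$ in $G'\times_{\hat M'}D$. Therefore $G'_\sigma=\hat M'_\sigma$. This is an open subgroup of finite index in~$\hat M'$, which proves~(2).

It remains to mark~$Y'$. For $w\in D^{(0)}$, the group~$\hat K_w$ is the full preimage of $K_w/W$ in~$\hat M'$. So $w\mapsto\hat K_w$ is $\hat M'$-equivariant on~$D$, as well as $\hat G$-equivariant on~$Y$. It therefore extends to a $G'$-equivariant assignment on the vertices of~$Y'$. By~(1), the remaining conditions need only be checked on simplices of~$Y$, where they are inherited from the given marking.
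\end{proof}

\begin{cor}[Stabilizers of type $\CP_\infty$]\label{cor:stabilizers}
In Proposition~\ref{prop:marked}, the marked complex can be chosen so that all its stabilizers are of type~$\CP_\infty$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:enlarge} to representatives of the finitely many orbits, in order of decreasing dimension. By~(1), no new orbits appear. By~(3), a stabilizer that has been treated is afterwards only replaced by compact extensions.
\end{proof}

\section{The embedding theorem}\label{sec:main}

\begin{thm}[The embedding theorem]\label{thm:main}
For every compactly generated tdlc group~$H$ and every $n\in\NN$, there is a tdlc group~$G$ of type~$\tC_n$ with $H\sqsubseteq G$.
\end{thm}

\begin{proof}
We may assume $n\ge2$. Suppose first that $H$ is second countable. By Corollary~\ref{cor:stabilizers}, we have $H\sqsubseteq G_1$, where $G_1$ has a marked complex with stabilizers of type~$\CP_\infty$. By Corollary~\ref{cor:brown}, $G_1$~is of type~$\CP_n$. By Lemma~\ref{lem:relative}~(4), it is compactly presented relative to a vertex stabilizer~$O_1$.

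The group~$O_1$ is a compact extension of a countable discrete group~$\Lambda$. Theorem~\ref{thm:discrete} gives a group~$G_2$ of type~$\tC_\infty$ with an open subgroup~$O_2$ that is also a compact extension of~$\Lambda$. Using Proposition~\ref{prop:matching}, we form
\[G:=\hat G_1*_{\hat O_1\cong\hat O_2}\hat G_2.\]
Then $H\sqsubseteq G$. Both factors and the amalgamated subgroup are of type~$\CP_n$, so $G$ is too. By Lemma~\ref{lem:relative}~(3), $G$~is compactly presented. Hence it is of type~$\tC_n$.

For general~$H$, let $H_0$ be its quotient by the normal core of a compact open subgroup. It acts faithfully on a countable set with compact open stabilizers, so it is second countable. We therefore have a group~$G$ of type~$\tC_n$ with an open subgroup~$O$ that is a compact extension of~$H_0$. Applying Lemma~\ref{lem:coinduction} to $O\times_{H_0}H\to O$ gives a compact extension~$\hat G$ with $H\sqsubseteq\hat G$, and $\hat G$ is still of type~$\tC_n$.
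\end{proof}

The following example shows that $\sqsubseteq$ cannot be replaced by inclusion as an open subgroup.

\begin{prop}[The compact kernel is needed]\label{prop:sharp}
There is a compactly generated $p$-adic Lie group that is not isomorphic to an open subgroup of any compactly presented locally compact group.
\end{prop}

\begin{proof}
Choose algebraically independent elements $\kappa_1,\kappa_2,\dots$ of $K:=\ZZ_p$. A shift-invariant bilinear form, as in the construction of~$L_\xi$, gives a central extension~$H$ of $\ZZ\wr\ZZ$ by~$K$. It is generated by~$K$ and elements $a,t$ with $[a,t^jat^{-j}]=\kappa_j$ for all $j\ge1$. Topologize~$H$ so that $K$ is open.

Suppose $H$ is open in a compactly presented group~$G$. Then $G$ is generated by~$K$ and a finite set~$S$ containing $a$ and~$t$. For large~$m$, each $s\in S$ conjugates $p^mK$ into~$K$, and it does so by multiplication with some $\lambda_s\in\QQ_p^\times$. The corresponding multiple HNN extension of~$K$ maps onto~$G$ with discrete kernel. Since $G$ is compactly presented, this kernel is normally generated by a compact, and hence finite, set \cite[Section~8.A]{CH16}. So $G$ is the quotient of $K*F(S)$ by the relations $sks^{-1}=\lambda_sk$, for $k\in p^mK$, and by finitely many further relators. Let $\Bbbk\subseteq\QQ_p$ be the field generated by the~$\lambda_s$ and the letters from~$K$ in these further relators. It is finitely generated.

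Fix~$j$, and express the relation $[a,t^jat^{-j}]=\kappa_j$ in $K*F(S)$ by a product of conjugates of relators. Now treat as unknowns the element~$\kappa_j$, the letters from~$K$ in the conjugators, and the parameters~$k$. The cancellations that verify the identity in the free product amount to finitely many affine-linear equations over~$\Bbbk$. Every solution with values in~$K$, and in $p^mK$ for the parameters, gives another valid identity. These last conditions are open, and the solutions over~$\Bbbk$ are dense among the solutions over~$\QQ_p$. Hence $[a,t^jat^{-j}]=\kappa$ holds in~$G$ for some $\kappa\in K\cap\Bbbk$. So every~$\kappa_j$ lies in~$\Bbbk$, which is impossible.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Realizing $\Sigma$-sets}

\begin{thm}[Realizing $\Sigma$-sets]\label{thm:sigma}
Let $n,r\ge1$, and let $\mathcal U\subseteq\Hom(\ZZ^r,\RR)\setminus\{0\}$ be open and invariant under positive scalars. There are a tdlc group~$G$ and a continuous epimorphism $\pi\colon G\to\ZZ^r$ such that
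\[\chi\circ\pi\in\TopS^n(G)\iff\chi\circ\pi\in\TopS^n(G;\ZZ)\iff\chi\in\mathcal U\cup\{0\}.\]
In particular, $G$ is of type~$\tC_n$.
\end{thm}

\begin{proof}
Write $Q:=\ZZ^r$, and denote characters of~$Q$ and their pull-backs by the same letter. We use induction on~$n$.

For $n=1$, let $\mathcal S$ be the compact set of unit characters outside~$\mathcal U$. Let $Q$ act on $\mathcal S\times\RR$ by $q\cdot(\psi,s):=(\psi,s+\psi(q))$, and let $e_q$ be the $\FF_3$-valued indicator function of $\{(\psi,s)\mid s>\psi(q)\}$. Let $I$ be the non-unital algebra generated by the~$e_q$. The group $W:=(\ZZ/2)\wr Q$ acts on~$I$, where the lamp at~$q$ acts as multiplication by $1+e_q$. Write $\bar w$ for the image of $w\in W$ in~$Q$. Let $\Gamma:=W\times Q$ act on $M:=\bigoplus_{y\in Q}I$, with $(w,q)$ sending $f$ in the summand~$y$ to $wf$ in the summand $y+q-\bar w$. This module is generated by the element~$m$ given by $e_0$ in the summand~$0$. We take the finitely generated discrete group $G:=M\rtimes\Gamma$, with $\pi$ the projection to the direct factor~$Q$ of~$\Gamma$.

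Generate~$G$ by~$m$ and by finite generating sets of $W$ and~$Q$. In the part of the Cayley graph spanned by~$G_\chi$, the component of~$1$ has vertex set $M_\chi\Gamma_\chi$, where $M_\chi$ is the span of $\Gamma_\chi m$. So $\chi\in\TopS^1(G)$ if and only if $M_\chi=M$ \cite[Section~5]{BHQa}. The $y$-th summand of~$M_\chi$ is the ideal of~$I$ generated by the~$e_q$ with $\chi(q)\ge-\chi(y)$.

If $\chi\in\mathcal S$, then for $y=0$ this ideal vanishes at the point $(\chi,0)$, whereas $I$ does not. So $M_\chi\ne M$. If $\chi\in\mathcal U$, then for every $\psi\in\mathcal S$ there is $q\in Q$ with $\chi(q)>0>\psi(q)$. By compactness, a finite set~$F$ of elements with positive $\chi$-value serves for all~$\psi$. Then
\[e_0\prod_{q\in F}(1-e_q)=0,\]
so $e_0$ lies in the ideal generated by the~$e_q$ with $q\in F$. Translating and iterating, we see that every~$e_q$ lies in the ideal generated by those~$e_{q'}$ for which $\chi(q')$ exceeds any given bound. So $M_\chi=M$. This settles the case $n=1$.

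Now suppose $\pi\colon H\to Q$ is as required for~$n$. By Theorem~\ref{thm:main}, after replacing~$H$ with a compact extension, it is open in a group~$G_0$ of type~$\tC_{n+1}$. Then $h\mapsto(h,\pi(h))$ embeds~$H$ as an open subgroup of $A:=G_0\times Q$, and every character of~$Q$ lies in $\TopS^{n+1}(A)$. Let $G:=A_1*_HA_2$ be the double of~$A$ along~$H$, with its projection to~$Q$. The Bass--Serre tree gives an exact sequence
\[0\to\ZZ[G/H]\to\ZZ[G/A_1]\oplus\ZZ[G/A_2]\to\ZZ\to0.\]
By Lemma~\ref{lem:exact}, we get $h_k^\chi(G)\cong h_{k-1}^\chi(G;\ZZ[G/H])$ for $k\le n$, and so
\[\chi\in\TopS^{n+1}(G;\ZZ)\iff\chi\in\TopS^n(H;\ZZ)\iff\chi\in\mathcal U\cup\{0\}.\]

It remains to show that these characters lie in $\TopS^2(G)$. We use the descriptions of $\TopS^1$ and~$\TopS^2$ by Cayley complexes \cite[Sections 5 and~6]{BHQa}. Choose a compact generating set of~$A$ that contains one of~$H$. Choose relators of bounded length such that the part of the Cayley complex spanned by~$A_\chi$ is simply connected. Two copies of this presentation give a compact presentation of~$G$. The part of its Cayley complex spanned by~$G_\chi$ is a union of simply connected pieces, one for each coset of $A_1$ or~$A_2$. They meet along the cosets of~$H$, in the pattern of the Bass--Serre tree, and their intersections are connected because $\chi\in\TopS^1(H)$. So the union is simply connected, and $\chi\in\TopS^2(G)$.
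\end{proof}

\subsection{Dehn functions}

A compactly presented group has a finite-valued Dehn function, which is a quasi-isometry invariant up to the usual equivalence \cite[Section~2]{CT17}.

\begin{cor}[Quasi-isometry classes]\label{cor:dehn}
For every $f\colon\NN\to\NN$, there are a tdlc group of type~$\tC_\infty$ and a constant~$c$ such that the Dehn function~$\delta$ of this group satisfies $\delta(ck)\ge f(k)$ for all $k\ge1$. Hence the tdlc groups of type~$\tC_\infty$ form uncountably many quasi-isometry classes.
\end{cor}

\begin{proof}
Let $\langle x\rangle$ be infinite cyclic, and put $\Lambda:=\St(\langle x\rangle)$, using the generators $g_0:=x$ and $g_k:=x^{f(k)}$ for $k\ge1$. Then $x^{f(k)}$ has word length at most $4k+4$ in~$\Lambda$. By Theorem~\ref{thm:discrete}, some $K\times\Lambda$ is open in a group~$G$ of type~$\tC_\infty$. Let $G'$ be the HNN extension of~$G$ with a stable letter~$u$ that centralizes $K\times\langle x\rangle$. It has a compact presentation obtained from one of~$G$ by adding the relators $[u,y]$ for $y\in K\cup\{x\}$. By Corollary~\ref{cor:brown}, it is of type~$\tC_\infty$.

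The relation $[u,x^{f(k)}]$ can be written as a word whose length is linear in~$k$. In any van Kampen diagram for this word, a $u$-corridor joins the two boundary edges labeled~$u$. Each side of the corridor is a word in $K\cup\{x^{\pm1}\}$ that represents $x^{\pm f(k)}$. So the corridor has at least $f(k)$ cells, which gives the bound.

Finally, given countably many Dehn functions, a diagonal argument produces a function~$f$ that is not dominated by any of them. So no countable family of groups represents all the quasi-isometry classes.
\end{proof}

\end{document}
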